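\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\dc}[1]{#1\mathord{\downarrow}}
\newcommand{\Lang}[1]{\mathsf{L}(#1)}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\gap}{\sqsubseteq}
\newcommand{\sees}{\trianglerighteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Computing excluded minors for higher-order graph languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minor closure of a set of graphs is its downward closure with respect to
the minor ordering. It is always described by finitely many excluded minors,
but these cannot be computed in general. For graph grammars, an algorithm is
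known in the context-free case.

We give a general method for computing minor closures. It applies to every set
of graphs that is obtained by an MSO transduction from a tree language on which
boundedness of cost MSO sentences is decidable.

As a consequence, excluded minors are computable for
\begin{enumerate*}[label=(\roman*)]
\item all MSO images of indexed languages and, more generally, of the word and
tree languages of safe higher-order recursion schemes of any order, and
\item all infinite graphs in the Caucal hierarchy.
\end{enumerate*}
For the former, separability by Boolean combinations of minor-closed classes is
decidable as well.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{minor closure} $\dc{K}$ of a set $K$ of finite graphs consists of all
graphs obtainable from members of $K$ by deleting vertices, deleting edges, and
contracting edges. It is the counterpart for graphs of the downward closure of
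a word language. By the Graph Minor Theorem~\cite{RS20}, $\dc{K}$ is
characterized by finitely many \emph{excluded minors}. If $K$ is the set of
networks that a program can build, then $\dc{K}$ is what can be observed when
components may vanish or merge with a neighbor (see~\cite{JK} for this use of
minors in verification). With the excluded minors at hand, one can compare two
programs under such observations. However, excluded minors cannot be computed
in general, not even from an MSO definition of a minor-closed class~\cite{CDF}.

For words, much is known about computing closures. After the context-free
case~\cite{vL,Co}, Zetzsche~\cite{Z} reduced the task to the simultaneous
unboundedness problem and solved it for indexed languages. His method was then
applied to higher-order pushdown automata~\cite{HKO} and recursion
schemes~\cite{CPSW}, and the complexity for indexed languages has recently been
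determined~\cite{MMZ}. For trees under homeomorphic embedding, closures are
computable for regular languages~\cite{GS} and, by a result of Barozzini,
Clemente, Colcombet, and Parys~\cite{BCCP}, for safe recursion schemes. For
graphs, there are algorithms for specific operations on minor-closed
classes~\cite{AGK}. For graph grammars, to the best of our knowledge, the state
of the art is the theorem of Courcelle and S\'enizergues~\cite{CS} on
context-free grammars.

This work takes the step from context-free to higher-order languages for
graphs. We show that if boundedness of cost MSO sentences is decidable on a
tree language $L$, then the excluded minors of \emph{every} MSO image of $L$
are computable. The hypothesis holds for safe recursion schemes of all orders.
The closest earlier results are \cite{CS} and \cite{BCCP}, and we use both.

The result does not follow by first computing the downward closure of $L$. For
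example, interpret a word $a^{n_1}b\cdots a^{n_m}b$ as a disjoint union of
cycles of lengths $n_1,\ldots,n_m$. The indexed languages
$\{(a^nb)^n\mid n\ge 3\}$ and $(aaab)^+$ both have the downward closure
$\{a,b\}^*$, but their minor closures differ. The reason is that removing a
piece from the description of a graph need not produce a minor.

We therefore proceed in two steps. First, we replace the given descriptions,
within MSO, by \emph{linked} ones, for which Friedman's gap embedding does
produce minors. This step adapts a technique of Boja\'nczyk and
Pilipczuk~\cite{BP}. Second, we show that every closure under gap embedding has
a finite certificate that can be checked by boundedness queries. As
in~\cite{Z}, the algorithm then enumerates candidates until one of them passes
both inclusion tests.

The result has two limits. We do not treat unsafe schemes, and the enumeration
yields no complexity bound.

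\section{Basic notions and results}
Unless stated otherwise, graphs are finite, simple, and undirected, and we
identify isomorphic graphs. For a vertex set $D$, we write $N(D)$ for the set
of vertices outside $D$ that have a neighbor in $D$. The \emph{excluded minors}
of a set $K$ of graphs are the minimal graphs outside $\dc{K}$.

Trees are ranked and, unless stated otherwise, finite. Words are regarded as
unary trees. The subtree of $t$ at a node $v$ is denoted $t_v$. Every node
counts as its own ancestor and descendant.

An \emph{MSO transduction} $\tau$ from trees to graphs (or to trees) consists
of a number $c$ of copies, a tuple of set variables called \emph{parameters},
and MSO formulas. The formulas determine which valuations of the parameters in
an input tree are \emph{valid}. For each valid valuation, they define a
non-empty \emph{output} whose elements are pairs $x=(v,i)$ of a node $v$ and a
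number $i\le c$. We call $\pos(x)=v$ the \emph{position} of $x$. The set of all
outputs on trees from $L$ is denoted $\tau L$. See~\cite{CE} for details.

\subsection*{The cost boundedness problem}
A \emph{cost sentence} $\varphi(N)$ is an MSO sentence that may also contain
atoms $|X|\le N$, provided that they occur positively~\cite{CL}. It is
\emph{bounded} on a set of structures if there is an $n$ such that all of them
satisfy $\varphi(n)$. For a class $\C$ of finitely represented tree languages,
the \emph{cost boundedness problem} is the following:
\begin{description}
\item[Given] A language $L\in\C$ and a cost sentence $\varphi$.
\item[Question] Is $\varphi$ bounded on $L$?
\end{description}
If $N$ does not occur in $\varphi$, this asks whether all trees in $L$ satisfy
an MSO sentence.

\begin{theorem}\label{main}
Suppose the cost boundedness problem is decidable for $\C$. Then, given
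$L\in\C$ and an MSO transduction $\tau$ from trees to graphs, one can compute
the excluded minors of $\tau L$.
\end{theorem}

Observe that we can also decide boundedness on MSO images of $L$. Apply the
usual backwards translation~\cite{CE} to $\varphi$. It turns each set variable
$X$ into variables $X_1,\ldots,X_c$. Replace $|X|\le N$ by
$\bigwedge_i|X_i|\le N$ and quantify universally over valid valuations. If all
outputs on a tree satisfy $\varphi(n)$, then the tree satisfies the resulting
sentence for $n$. This in turn implies that all outputs satisfy $\varphi(cn)$.
We use this observation without further mention.

\subsection*{Terms and gap embedding}
A \emph{sorted alphabet} is a finite ranked alphabet in which each symbol of
rank $r$ has a result sort and $r$ argument sorts, all of them natural numbers.
A \emph{term} is a well-sorted tree. The \emph{sort} of a node is the result
sort of its label, and the sort of a term is that of its root. For nodes $u,v$,
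we write $u\sees v$ if $v$ is a descendant of $u$, both have the same sort, and
no node between them has a smaller sort. The \emph{gap embedding} is defined
inductively: $a(t_1,\ldots,t_r)\gap t'$ holds if $t'$ has an $a$-labeled node
$v$, with children $v_1,\ldots,v_r$, such that
\[ \mathsf{root}(t')\sees v\qquad\text{and}\qquad t_i\gap t'_{v_i}\text{ for all $i$}. \]
A \emph{grammar} $R$ has finitely many sorted states and finitely many
well-sorted rules $q\to a(q_1,\ldots,q_r)$. The set of terms derivable from a
state $q$ is denoted $\Lang{q}$. The first ingredient of Theorem~\ref{main} is
proved in Section~\ref{sec:gap}.

\begin{proposition}\label{certificates}
Given a grammar $R$ and a state $q$, one can construct a cost sentence
$\varphi_{R,q}$ such that the following holds for every set $K$ of terms.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi_{R,q}$ is unbounded on $K$, then each $t\in\Lang{q}$
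satisfies $t\gap t'$ for some $t'\in K$.
\item There are a grammar $R$ and states $q_1,\ldots,q_m$ such that each
$\varphi_{R,q_i}$ is unbounded on $K$ and
$K\subseteq\Lang{q_1}\cup\cdots\cup\Lang{q_m}$.
\end{enumerate}
\end{proposition}

\subsection*{Linked terms}
An \emph{$s$-graph} is a graph with a list of $s$ distinct vertices, its
\emph{sources}. The sorted alphabet $\Sigma_k$ consists of all tuples
$a=(H,\sigma_0,\ldots,\sigma_r)$ with $r\le2$, where $H$ is a graph with at
most $k$ vertices and each $\sigma_i$ is a list of distinct vertices of $H$.
The result sort is $|\sigma_0|$ and the argument sorts are
$|\sigma_1|,\ldots,|\sigma_r|$.

The \emph{value} $\val(a(t_1,\ldots,t_r))$ is obtained from the disjoint union
of $H$ and the graphs $\val(t_i)$. For each $i$, we identify the sources of
$\val(t_i)$, in order, with the vertices of $\sigma_i$. Parallel edges are
merged, and the sources of the result are $\sigma_0$.

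For a node $v$ of $t$, we regard $\val(t_v)$ as a subgraph of $\val(t)$ and
write $S_v$ for its set of sources. Its other vertices are called \emph{inner
for $v$}. Note that all edges of $\val(t)$ at such a vertex belong to
$\val(t_v)$.

A term $t$ is \emph{linked} if the following holds whenever $u\sees v$ and both
have sort $s$: there are $s$ disjoint paths in $\val(t)$ such that the $j$-th
path leads from the $j$-th source of $u$ to the $j$-th source of $v$. A path
may consist of a single vertex.

\begin{lemma}\label{paths}
Let $u\sees v$ have sort $s$. Any $s$ disjoint paths from $S_u$ to $S_v$ in
$\val(t)$ lie in $\val(t_u)$, and each of them meets $\val(t_v)$ only in its
last vertex.
\end{lemma}
\begin{proof}
Since there are $s$ paths, each meets $S_u$ only in its first vertex and $S_v$
only in its last. Traversed backwards, a path starts in $\val(t_u)$ and cannot
leave it before it reaches $S_u$. Traversed forwards, it starts in a vertex
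that is not inner for $v$, so it cannot reach one that is without passing
through $S_v$.
\end{proof}

In particular, subterms of linked terms are linked.

\begin{lemma}\label{minor}
If $t'$ is linked and $t\gap t'$, then $\val(t)$ is a minor of $\val(t')$.
\end{lemma}
\begin{proof}
By induction on $t$, we construct a minor model in which the branch set of the
$j$-th source of $\val(t)$ contains the $j$-th source of $\val(t')$. Let
$t=a(t_1,\ldots,t_r)$ and let $v$ be as in the definition of $\gap$. We have
such models of $\val(t_i)$ in $\val(t'_{v_i})$. For each vertex $x$ of the
graph in $a$, unite $\{x\}$ with the branch sets of all sources that are
identified with $x$. This yields a model of $\val(t)$ in $\val(t'_v)$. Now add
the $j$-th path from the sources of the root to $S_v$ to the branch set of the
$j$-th source. By Lemma~\ref{paths}, the branch sets remain disjoint.
\end{proof}

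The second ingredient is proved in Section~\ref{sec:linked}.

\begin{proposition}\label{linking}
Given an MSO transduction $\tau$ from trees to graphs and a number $k$, one can
construct an MSO transduction $\lambda_k$ from trees to $\Sigma_k$-terms, whose
parameters include those of $\tau$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each valid valuation for $\lambda_k$ restricts to a valid valuation for
$\tau$. The output of $\lambda_k$ is a linked term whose value is the
corresponding output of $\tau$.
\item For each $n$, there is a $k$ such that every valid valuation for $\tau$
whose output has no subgraph $K_{n,n}$ extends to a valid valuation for
$\lambda_k$.
\end{enumerate}
\end{proposition}

Finally, we need the context-free case. After forgetting the sources, the
values of the terms of a grammar over $\Sigma_k$ are the underlying simple
graphs of a hyperedge replacement language.

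\begin{theorem}[Courcelle and S\'enizergues~\cite{CS}]\label{cs}
Given a hyperedge replacement grammar, one can compute the excluded minors of
its language.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the cost sentence saying that whenever every vertex in $X$ is adjacent
to every vertex in $Y$, we have $|X|\le N$ or $|Y|\le N$. If it is unbounded on
$\tau L$, then $\dc{(\tau L)}$ contains every $K_{n,n}$, hence every graph, and
we return the empty set.

Otherwise, we search for a $k$ such that on all trees in $L$, every valid
valuation for $\tau$ extends to one for $\lambda_k$. For each $k$, this is an
MSO condition, and Proposition~\ref{linking}(ii) guarantees success. Then
$K=\lambda_kL$ is a set of linked terms with $\val(K)=\tau L$.

Now we enumerate grammars $R$ over $\Sigma_k$ together with states
$q_1,\ldots,q_m$. For each candidate, let $D$ be the minor closure of
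$\val(\Lang{q_1}\cup\cdots\cup\Lang{q_m})$. We compute the excluded minors of
$D$ by Theorem~\ref{cs} and test whether
\begin{enumerate}[label=(\alph*)]
\item each $\varphi_{R,q_i}$ is unbounded on $K$, and
\item no graph in $\tau L$ contains an excluded minor of $D$ as a minor.
\end{enumerate}
Both tests are effective; for (b), note that containing a fixed minor is an MSO
property. By Proposition~\ref{certificates}(i) and Lemma~\ref{minor},
condition~(a) implies $D\subseteq\dc{(\tau L)}$. Condition~(b) is equivalent to
$\dc{(\tau L)}\subseteq D$. Hence, if a candidate passes both tests, we may
return the excluded minors of $D$. By Proposition~\ref{certificates}(ii), some
candidate passes.
\end{proof}

\subsection*{Applications}
A higher-order recursion scheme generates a possibly infinite tree. Following
\cite{BCCP}, we let its alphabet contain a binary symbol $\mathsf{nd}$ and a
nullary symbol $\bot$. The \emph{language} of the scheme consists of the finite
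trees without $\mathsf{nd}$ and $\bot$ that arise by replacing, finitely often,
a subtree $\mathsf{nd}(t_1,t_2)$ with $t_1$ or $t_2$.

The \emph{safe} schemes are equivalent to higher-order pushdown
automata~\cite{KNU}. Their languages include the (outside-in) context-free tree
languages at order~1 and the indexed word languages at order~2. We will not
need their syntax. In Section~\ref{sec:safe}, we derive from \cite{CL} and
\cite{BCCP} that their cost boundedness problem is decidable. This gives our
main application.

\begin{theorem}\label{safe}
Given a safe recursion scheme with language $L$ and an MSO transduction $\tau$
from trees to graphs, one can compute the excluded minors of $\tau L$.
\end{theorem}

In particular, inclusion and equality of the minor closures of two such graph
languages are decidable. For words, downward closures also decide separability
by piecewise testable languages~\cite{CMRZZ}. The following is the analog for
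graphs. Its proof uses the zigzag criterion of~\cite{CMM}.

\begin{corollary}
Given $K_1=\tau_1L_1$ and $K_2=\tau_2L_2$ as in Theorem~\ref{main} or
Theorem~\ref{safe}, it is decidable whether some finite Boolean combination of
minor-closed classes includes $K_1$ and is disjoint from $K_2$.
\end{corollary}
\begin{proof}
Let $D_0$ be the class of all graphs. Put $D_{i+1}=\dc{(K_1\cap D_i)}$ for even
$i$ and $D_{i+1}=\dc{(K_2\cap D_i)}$ for odd $i$. These classes are computable,
because a transduction can be restricted to outputs that avoid given minors.
They form a descending chain, so by the Graph Minor Theorem we reach an $i$
with $D_i=D_{i+1}=D_{i+2}$.

If $D_i$ is empty, then the union of all $D_j\setminus D_{j+1}$ with $j$ odd is
a separator. Otherwise, there is an infinite ascending sequence of graphs that
alternates between $K_1$ and $K_2$. Along such a sequence, membership in a
finite Boolean combination of minor-closed classes is eventually constant, so
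there is no separator.
\end{proof}

Our last application concerns a single infinite graph. The graphs of the
\emph{Caucal hierarchy} are those that are MSO-interpretable in the tree
generated by a safe scheme~\cite{Ca,CW,KNU}. We assume that they are given in
this form, and we disregard labels, directions, and loops.

\begin{corollary}
Given a graph $G$ in the Caucal hierarchy, one can compute the excluded minors
of the class of finite minors of $G$.
\end{corollary}
\begin{proof}
Let $G$ be non-empty and interpreted in the tree $T$. The trees generated by
safe schemes are effectively closed under MSO-definable
relabelings~\cite{CW}. We may therefore assume that each node of $T$ is labeled
with the MSO type of its subtree, for the quantifier rank of the
interpretation.

Let $L$ consist of the finite trees that arise from $T$ by replacing subtrees
with leaves that carry their types. A safe scheme for $L$ is obtained by
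replacing each terminal $a$ that carries the type $\theta$ with a nonterminal
$A$ and the rule $A\,\bar x\to\mathsf{nd}(a\,\bar x,\theta)$. By
compositionality of MSO, one can construct a transduction $\tau$ that maps such
a tree to the subgraph of $G$ induced on its remaining original nodes. Every
finite minor of $G$ has a model with finite branch sets. Hence the finite
minors of $G$ form the class $\dc{(\tau L)}$.
\end{proof}

\section{Gap closures}\label{sec:gap}
In this section, we prove Proposition~\ref{certificates} for an arbitrary
sorted alphabet.

\subsection{The ordering}
We first record that $\gap$ is a well-quasi-order. This is a form of Friedman's
theorem~\cite{Si}. To obtain exactly our variant, we use the lemma on trees of
Robertson and Seymour~\cite{RS4}, in the version of \cite[Lemma~3.1]{GGW}. It
is stated there for edges; we identify a node with the edge above it.

\begin{lemma}[\cite{RS4,GGW}]\label{ontrees}
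Consider a countable disjoint union of finite rooted trees whose nodes have
sorts from a finite set. Let $\le$ be a quasi-order on the nodes, without
infinite strictly descending chains, such that $u\sees v$ implies $v\le u$. If
$\le$ is not a well-quasi-order, then there is an infinite antichain $A$ such
that the children of the members of $A$ are well-quasi-ordered.
\end{lemma}

\begin{lemma}\label{wqo}
The relation $\gap$ is a well-quasi-order on terms.
\end{lemma}
\begin{proof}
Reflexivity is clear. Suppose $t\gap t'$. By induction on the depth, each node
$v$ of $t$ has a node $v'$ in $t'$ such that $t_v\gap t'_{v'}$ and the least
sorts on the paths from the roots to $v$ and to $v'$ agree. Since $\sees$ is
transitive, it follows that $t_v\gap t'$ whenever $\mathsf{root}(t)\sees v$.

Now let $a(s_1,\ldots,s_r)\gap t\gap t'$, where the first embedding uses the
node $v$. Then $t_v\gap t'$, say using the node $w$. We obtain
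$s_i\gap t_{v_i}\gap t'_{w_i}$, and transitivity follows by induction on the
smallest term.

Apply Lemma~\ref{ontrees} to the union of all terms, comparing nodes by the gap
embedding of their subterms. A strictly smaller term has fewer nodes, so the
hypotheses hold. An antichain $A$ as in the lemma would contain infinitely many
nodes with the same label. Two of them would have componentwise comparable
children and would therefore be comparable, a contradiction.
\end{proof}

\subsection{Supporting a state}
Fix a grammar $R$. We define when a node $u$ \emph{supports} a state $q$ of the
same sort \emph{for $n$ rounds}. For $n=0$, it always does. It supports $q$ for
$n+1$ rounds if for \emph{every} rule $q\to a(q_1,\ldots,q_r)$, there is an
$a$-labeled node $v$ with $u\sees v$ whose $i$-th child supports $q_i$ for $n$
rounds, for each $i$.

A term supports $q$ for $n$ rounds if its root has the sort of $q$ and does so.
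A set $K$ of terms \emph{supports} $q$ if for each $n$, some member of $K$
supports $q$ for $n$ rounds.

\begin{lemma}\label{sentence}
One can construct a cost sentence $\varphi_{R,q}$ such that a term satisfies
$\varphi_{R,q}(n)$ if and only if it does not support $q$ for $n$ rounds.
\end{lemma}
\begin{proof}
A \emph{refutation} consists of the following data:
\begin{itemize}
\item a set $Y$ of pairs $(u,p)$ of a node and a state of equal sort, which
contains $(\mathsf{root},q)$;
\item for each $(u,p)\in Y$, a rule with left-hand side $p$;
\item for each node $v$ and each rule $\rho$ of rank $r\ge1$, a direction
$d(v,\rho)\in\{1,\ldots,r\}$.
\end{itemize}
We require the following. Suppose $(u,p)\in Y$ is assigned the rule
$\rho=(p\to a(p_1,\ldots,p_r))$, and $v$ is an $a$-labeled node with
$u\sees v$. Then $r\ge1$, and $(v_i,p_i)\in Y$ for $i=d(v,\rho)$. In this case,
$(v_i,p_i)$ is a \emph{successor} of $(u,p)$. A \emph{play} is a sequence of
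successors that starts with $(\mathsf{root},q)$. Its nodes descend strictly, so
its length is the cardinality of its set of nodes.

Refutations and plays can be encoded by tuples of sets, and the requirements
are expressible in MSO. Let $\varphi_{R,q}(N)$ say that the root does not have
the sort of $q$, or that there is a refutation all of whose plays have length
at most $N$.

In a refutation, suppose all successor sequences from $(u,p)$ have length at
most $n$. By induction on $n$, the node $u$ then does not support $p$ for $n$
rounds. Conversely, let the \emph{rank} of $(u,p)$ be the least $n$ such that
$u$ does not support $p$ for $n$ rounds, or $\infty$ if there is none. Let $Y$
consist of the pairs of finite rank. Assign to each of them a rule that
witnesses the failure at its rank, and let $d(v,\rho)$ minimize the rank of
$(v_i,p_i)$. If $(\mathsf{root},q)$ has rank at most $n$, this is a refutation.
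Ranks are positive and decrease along plays, so all plays have length at
most~$n$.
\end{proof}

Thus, $\varphi_{R,q}$ is unbounded on $K$ if and only if $K$ supports $q$.
Moreover, suppose $t'$ supports $q$ for $n$ rounds. An induction on $n$ shows
that $t\gap t'$ for every $t\in\Lang{q}$ whose branches have at most $n$ nodes.
This proves Proposition~\ref{certificates}(i).

\subsection{A grammar of ideals}
An \emph{ideal} is a non-empty downward closed set in which any two elements
have an upper bound. We use three standard facts about well-quasi-orders
(see~\cite{GS}, where ideals are applied to trees). Every downward closed set
is a finite union of ideals. The ideals of a finite product are the products of
ideals. There is no infinite strictly descending chain of downward closed sets.

\begin{proof}[Proof of Proposition~\ref{certificates}(ii)]
We use ideals of $\gap$ as states. All terms in an ideal have the same sort,
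which we take as the sort of the state. For an ideal $I$ and a symbol $a$, the
set
\[ \{(t_1,\ldots,t_r)\mid a(t_1,\ldots,t_r)\in I\} \]
is downward closed. Write it as a finite union of products
$J_1\times\cdots\times J_r$ of ideals, and introduce a rule
$I\to a(J_1,\ldots,J_r)$ for each of them. For $r=0$, this means that $I\to a$
is a rule if and only if $a\in I$. By induction on terms, $\Lang{I}=I$.

Let $q_1,\ldots,q_m$ be ideals whose union is the downward closure of $K$, and
let $R$ consist of the states and rules that are reachable from them. Then $K$
is included in $\Lang{q_1}\cup\cdots\cup\Lang{q_m}$.

We claim that $R$ is finite. Otherwise, K\H{o}nig's lemma yields pairwise
distinct ideals $I_0,I_1,\ldots$, each of which occurs on the right-hand side
of a rule of the preceding one. Let $s$ be the least sort that occurs
infinitely often. After dropping a prefix, no smaller sort occurs.

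Suppose $I_i$ and $I_j$ have sort $s$, where $i<j$, and let $t\in I_j$. Follow
the rules from $I_i$ to $I_j$, insert $t$ at the end, and fill all other
arguments with arbitrary members of the respective ideals. The result is a term
$t'\in I_i$ with a node $v$ such that $t'_v=t$ and $\mathsf{root}(t')\sees v$.
Hence $t\gap t'$ and thus $t\in I_i$. The ideals of sort $s$ in our sequence
therefore form an infinite strictly descending chain, which is impossible.

It remains to show that $K$ supports each $q_i$. By induction on $n$, we find
for each state $I$ a term $t_{I,n}\in I$ such that every $t'$ with
$t_{I,n}\gap t'$ supports $I$ for $n$ rounds. For $n=0$, any member of $I$ will
do. As $t_{I,n+1}$, we take an upper bound in $I$ of the finitely many terms
\[ a(t_{J_1,n},\ldots,t_{J_r,n}),\qquad\text{where $I\to a(J_1,\ldots,J_r)$ is a rule.} \]
If $t_{I,n+1}\gap t'$, then each of these terms embeds into $t'$, and the
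definition of $\gap$ provides the required nodes. Since each $t_{q_i,n}$ lies
below a member of $K$, the proof is complete.
\end{proof}

\section{Constructing linked terms}\label{sec:linked}

\subsection*{Overview}
We now prove Proposition~\ref{linking}. Every graph has a linked term, which
can be read off from an optimal elimination forest
(Sections~\ref{sec:forests} and~\ref{sec:terms}). The difficulty is that this
forest may be unrelated to the input tree, in which case an MSO transduction
cannot guess it. We show how to adapt an optimal forest to one separation of
the graph while keeping it optimal (Section~\ref{sec:local}). The input tree
provides a nested family of small separations (Section~\ref{sec:separations}).
After adapting the forest to all of them, we can encode it with boundedly many
parameters (Section~\ref{sec:encoding}).

\subsection{Optimal forests}\label{sec:forests}
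The \emph{fatness} of a finite family of vertex sets is the multiset of their
sizes. We compare fatnesses lexicographically by the number of sets of each
size, beginning with the largest size. The fatness of a tree decomposition is
that of its family of bags. The \emph{adhesion} of an edge of a decomposition
is the intersection of the bags at its ends. We use Thomas's theorem on lean
decompositions~\cite{Th} in the form proved by Bellenbaum and
Diestel~\cite{BD}.

\begin{theorem}[\cite{Th,BD}]\label{lean}
Consider a tree decomposition of $G$ of least fatness. Let $Z_1$ and $Z_2$ be
$s$-element subsets of the bags at nodes $x_1$ and $x_2$, respectively. Then
$G$ contains $s$ disjoint paths from $Z_1$ to $Z_2$, or some edge between $x_1$
and $x_2$ has an adhesion with fewer than $s$ vertices.
\end{theorem}

Let $F$ be a rooted forest on the vertices of $G$, and let $D_u$ be the set of
descendants of $u$. We call $F$ an \emph{elimination forest} if each edge of
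$G$ joins a vertex to one of its ancestors, and each $D_u$ induces a connected
subgraph of $G$. Then each vertex $u$ has a neighbor in $D_y$ for each of its
children $y$. We put
\[ \adh(u)=N(D_u),\qquad \bag(u)=\adh(u)\cup\{u\}. \]
These bags form a tree decomposition of $G$ once the trees of $F$ are joined
arbitrarily.

In any tree decomposition, we can contract an edge for which one bag includes
the other. This does not change the adhesions of the other edges. Doing so as
long as possible leaves exactly one copy of each inclusion-maximal bag. We call
the result the \emph{contraction} of the decomposition.

Let $\Phi(F)$ be the fatness of the set of inclusion-maximal bags of $F$. By
the above, it is the fatness of a tree decomposition. We call $F$
\emph{optimal} if $\Phi(F)$ is the least fatness of all tree decompositions
of~$G$.

\begin{lemma}\label{optimal}
Every graph has an optimal elimination forest.
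\end{lemma}
\begin{proof}
Take a tree decomposition of least fatness and choose a root. The \emph{depth}
of a vertex is that of the highest node whose bag contains it. For each
component $D$ of $G$, pick a vertex $u\in D$ of least depth as a root, and
continue recursively with the components of $D\setminus\{u\}$. This yields an
elimination forest $F$.

The nodes whose bags meet $D_u$ form a subtree. The bag at its top node $z$
contains $u$. A vertex $w\in\adh(u)$ occurs in a bag at or below $z$. Since $w$
is an ancestor of $u$ in $F$, its depth is at most that of $z$. Hence $w$ also
occurs at $z$. Each bag of $F$ is thus included in a bag of the decomposition.

Assign each maximal bag of $F$ to such a bag. Then each bag $B$ of the
decomposition receives either just $B$ itself or only smaller sets. Therefore,
$\Phi(F)$ does not exceed the fatness of the decomposition.
\end{proof}

We will need a local description of $\Phi$. Call a vertex $u$ \emph{redundant}
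if $\bag(u)=\adh(y)$ for some child $y$ of $u$. In this case,
$\bag(u)\subsetneq\bag(y)$. Conversely, suppose $\bag(u)\subseteq\bag(x)$ with
$x\ne u$. Then $x\in D_y$ for a child $y$ of $u$. Every vertex of $\bag(u)$
lies outside $D_y$ and has a neighbor in $D_x$. Hence
$\bag(u)\subseteq\adh(y)\subseteq\bag(u)$, and $u$ is redundant. Thus,
\begin{equation}\label{phi}
\text{$\Phi(F)$ is the multiset of the numbers $|\bag(u)|$ for non-redundant $u$.}
\end{equation}

\subsection{From forests to terms}\label{sec:terms}
Let $F$ be an elimination forest of $G$ whose bags have at most $k$ vertices,
and fix a linear order on the vertices. For each vertex $u$ with children
$y_1<\cdots<y_m$, we build a $\Sigma_k$-term $t(u)$. It consists of a path of
$m+2$ nodes, whose symbols all carry the graph induced on $\bag(u)$:
\begin{itemize}
\item The top node is unary and has the sources $\adh(u)$.
\item The next $m$ nodes are binary and have the sources $\bag(u)$. Their
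second subterms are $t(y_1),\ldots,t(y_m)$.
\item The last node is a leaf with the sources $\bag(u)$.
\end{itemize}
The terms for the roots of $F$ are attached in the same way to a path of nodes
that carry the empty graph. For each node, we choose a numbering of its
sources, and we choose the symbols so that copies of the same vertex of $G$ are
identified. We call each resulting term a \emph{term of $F$}. Its value is $G$,
because each edge lies in the bag of its lower end.

\begin{lemma}\label{termlinked}
If $F$ is optimal, then some term of $F$ is linked.
\end{lemma}
\begin{proof}
The vertex sets of the symbols turn a term of $F$ into a tree decomposition of
$G$, in which the edge above a node $v$ has the adhesion $S_v$. Its contraction
has fatness $\Phi(F)$, so Theorem~\ref{lean} applies to it. Let $u\sees v$ have
sort $s$. Each edge between the images of $u$ and $v$ in the contraction stems
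from an edge between $u$ and $v$. Its adhesion therefore has at least $s$
vertices. Hence there are $s$ disjoint paths from $S_u$ to $S_v$.

We number the sources from the top down. Suppose $v$ has a proper ancestor $u$
with $u\sees v$. Then we take the nearest one, choose disjoint paths from $S_u$
to $S_v$, and transport the numbering of $S_u$ along them. For other nodes, the
numbering is arbitrary. For a general pair $u\sees v$, we concatenate the paths
chosen for the consecutive nodes of sort $s$ between $u$ and $v$. By
Lemma~\ref{paths}, the results are disjoint paths.
\end{proof}

\subsection{Adapting a forest to a separation}\label{sec:local}
A \emph{separation} of $G$ is a partition $(U,Z,W)$ of its vertices such that
no edge joins $U$ and $W$. Its \emph{order} is $|Z|$. A \emph{port} of a vertex
set $Q$ in a forest is a vertex $p$ that has a child $y$ such that exactly one
of $p$ and $y$ belongs to $Q$.

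The next lemma follows the Local Dealternation Lemma of Boja\'nczyk and
Pilipczuk~\cite{BP}, which rests on the typical sequences of Bodlaender and
Kloks~\cite{BK}. There, the width of the forest is preserved. We need to
preserve $\Phi$.

\begin{lemma}\label{local}
For each $k$, there is a number $f(k)$ with the following property. Let $G$
have treewidth less than $k$, let $F$ be an optimal elimination forest of $G$,
and let $(U,Z,W)$ be a separation of order at most $k$. Then there is an
optimal elimination forest $F'$ such that
\begin{enumerate}[label=(\roman*)]
\item $U$ has at most $f(k)$ ports in $F'$, and
\item if $Q\subseteq U$ or $Q\subseteq W$, then $Q$ has at most as many ports
in $F'$ as in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By optimality, the bags of $F$ have at most $k$ vertices. We call $U$ and $W$
the two \emph{sides}. Let $S$ be the set of ancestors of vertices in $Z$. If
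$x\notin Z$ has a child $y\notin S$, then $D_y\cup\{x\}$ is connected and
avoids $Z$. Hence
\begin{equation}\label{side}
\text{$D_y$ lies on the same side as $x$.}
\end{equation}

A vertex is \emph{special} if it belongs to $Z$ or has at least two children in
$S$. There are at most $2k$ special vertices. The other vertices of $S$ form at
most $2k$ paths in $F$, each of which lies directly above a special vertex. We
list such a path from the bottom up as $u_1,\ldots,u_\ell$. An index $h$ with
$1\le h<\ell$ is a \emph{switch} if $u_h$ and $u_{h+1}$ lie on different sides.

By~\eqref{side}, each port of $U$ is special, or the parent of a special
vertex, or of the form $u_{h+1}$ for a switch $h$. Let $M=(k+1)4^{k+1}$ and
$f(k)=4k+2kM$. If each path has fewer than $M$ switches, we are done.
Otherwise, we reorder one path so that the forest remains optimal, (ii) holds,
and the total number of switches decreases. Repeating this proves the lemma.

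\emph{Choosing an interval.}
Let $u_1,\ldots,u_\ell$ have at least $M$ switches. Write $D^h=D_{u_h}$, and
let $A_h$, $B_h$, $C_h$ be the intersections of $N(D^h)$ with $U$, $W$, $Z$,
respectively. Since the sets $D^h$ grow without gaining vertices of $Z$, the
sets $C_h$ grow as well. Hence there is a block of $4^{k+1}$ consecutive
switches on which $C_h$ has a constant value $C$.

The \emph{weight} of a block is $\min_h|A_h|+\min_h|B_h|$, where $h$ ranges
over its switches. It is at most $k$. As long as the first or the last quarter
of our block has a larger weight than the block, we pass to that quarter. This
happens at most $k$ times. We arrive at a block with at least four switches in
which both outer quarters attain both minima. We can therefore pick switches
$i<j$, with at least two switches strictly between them, such that
\[ |A_i|\le|A_g|\quad\text{and}\quad|B_j|\le|B_g|\qquad\text{for all switches $g\in[i,j]$.} \]
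By~\eqref{side}, the set $D^h\setminus D^{h-1}$ lies on the side of $u_h$. Thus
$A_h=A_{h-1}$ if $u_h\in W$, and $B_h=B_{h-1}$ if $u_h\in U$. Going back to the
last switch before $h$, we obtain for $i<h\le j$:
\begin{equation}\label{minima}
|A_i|\le|A_h|\ \text{ if $u_h\in W$},\qquad |B_j|\le|B_h|\ \text{ if $u_h\in U$}.
\end{equation}

\emph{Reordering.}
We rearrange $u_{i+1},\ldots,u_j$ so that the vertices in $W$ lie below those
in $U$. The order within each side is kept, and each vertex keeps its children
outside $S$. Let $F'$ be the result. Among the indices in $[i,j]$, at most
three are now switches, so the number of switches has decreased.

For $g,h\in[i,j]$, let
\[ E(g,h)=D^i\cup(D^g\cap U)\cup(D^h\cap W). \]
Since no edge joins $U$ and $W$, and $D^i\subseteq E(g,h)\subseteq D^j$, we
have
\begin{equation}\label{nbh}
N(E(g,h))=A_g\cup B_h\cup C.
\end{equation}
Only the rearranged vertices have new sets of descendants. If $u_h\in W$, then
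its descendants in $F'$ form the set $E(i,h)$, and those of its child in $S$
form $E(i,h-1)$. If $u_h\in U$, these two sets are $E(h,j)$ and $E(h-1,j)$. In
both cases, the second set contains all neighbors of $u_h$ in $D^{h-1}$, and
there is at least one such neighbor. Hence $F'$ is an elimination forest.

\emph{Optimality.}
We verify that no bag becomes larger and that redundant vertices stay
redundant. By~\eqref{phi}, this implies $\Phi(F')\le\Phi(F)$. A vertex that was
not rearranged keeps its bag and the descendant sets of its children. Consider
a rearranged vertex $u_h\in W$. By~\eqref{nbh}, its bag changes from
\[ \{u_h\}\cup A_h\cup B_h\cup C\qquad\text{to}\qquad\{u_h\}\cup A_i\cup B_h\cup C, \]
which is not larger by~\eqref{minima}.

Suppose $u_h$ is redundant in $F$ because of a child $y\notin S$. Then
$D_y\subseteq W$, so $\adh(y)$ avoids $U$ and $A_h=\emptyset$. Hence
$A_i=\emptyset$, the bag is unchanged, and $y$ is still a witness. Suppose
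instead that $u_h$ is redundant because of $u_{h-1}$. Then
$B_{h-1}=B_h\cup\{u_h\}$, so the new bag equals $N(E(i,h-1))$. The new child of
$u_h$ in $S$ is then a witness. For $u_h\in U$, the same argument applies with
$B_j$ in place of $A_i$ and with $E(h-1,j)$ in place of $E(i,h-1)$.

\emph{Ports.}
The forest $F'$ arises from $F$ in two steps. First, we cut the edges
$u_hu_{h+1}$ for all switches $h\in[i,j]$. Then we attach the lower ends of
these edges bijectively to their upper ends. Each cut edge joins the two sides.

Let $Q\subseteq U$; the case $Q\subseteq W$ is symmetric. Let $Y$ be the set of
lower ends that belong to $Q$. Let $P$ and $P'$ be the sets of their parents in
$F$ and in $F'$, respectively. Then $|P|=|P'|$, and $P\subseteq W$ consists of
ports of $Q$ in $F$. It suffices to show that each port $p\notin P'$ of $Q$ in
$F'$ is a port in $F$ and lies outside $P$.

Suppose $p$ is a port because of a reattached edge. Since $p\notin P'$, the
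child on this edge is not in $Q$, so $p\in Q$. Then $p\notin P$, and $p$ was a
port in $F$ because of its cut edge. Suppose instead that $p$ is a port because
of an uncut edge. Then it was a port in $F$. Moreover, $p\notin P$, because by
\eqref{side}, the uncut edges from a vertex in $P$ to its children lie
within~$W$.
\end{proof}

\subsection{Separations along the input tree}\label{sec:separations}
Fix the transduction $\tau$, with $c$ copies, and a number $n$. Let $r$ be the
largest rank in the input alphabet. Let $G$ be an output on a tree $T$, and
suppose $G$ has no subgraph $K_{n,n}$. For a node $v$ of $T$, let $X_v$ be the
set of vertices whose position is a descendant of $v$. The following argument
is essentially that of Gurski and Wanke~\cite{GW}.

\begin{lemma}\label{separations}
There are a number $k_0$, depending only on $\tau$ and $n$, and separations
$(U_v,Z_v,W_v)$ of order at most $k_0$ for the nodes $v$ of $T$, such that
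\begin{enumerate}[label=(\roman*)]
\item $U_v=X_v\setminus Z_v$,
\item $U_{v'}\subseteq U_v$ if $v'$ is a descendant of $v$, and
\item $U_{v'}\subseteq W_v$ if $v$ and $v'$ are incomparable.
\end{enumerate}
Moreover, $G$ has treewidth less than $k_0$.
\end{lemma}
\begin{proof}
Partition $X_v$ into \emph{classes} of vertices that have the same neighbors
outside $X_v$. The edge formulas of $\tau$ can be evaluated by deterministic
bottom-up automata on trees with two marked nodes. The class of $x\in X_v$ is
determined by the copy number of $x$ and by the states reached at $v$ when only
$\pos(x)$ is marked. Hence the number of classes is at most some $m$ that
depends only on $\tau$.

A class is \emph{large} if it has at least $n$ members, and \emph{small}
otherwise. A large class has fewer than $n$ neighbors outside $X_v$. Let $Z_v$
consist of
\begin{itemize}
\item the vertices in small classes that have a neighbor outside $X_v$, and
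\item the vertices outside $X_v$ that have a neighbor in a large class.
\end{itemize}
Then $|Z_v|\le mn$. Define $U_v$ by (i), and let $W_v$ contain the remaining
vertices. Every edge that leaves $X_v$ has an end in $Z_v$, so this is a
separation.

A vertex of $U_{v'}$ has no neighbor outside $X_{v'}$ or lies in a large class
at $v'$. Both properties pass to the ancestors of $v'$, which proves~(ii).
For~(iii), let $x\in X_{v'}\cap Z_v$. Then $x$ has at least $n$ neighbors in
$X_v$, and these lie outside $X_{v'}$. Its class at $v'$ is therefore small,
and $x\in Z_{v'}$.

Finally, $U_{\mathsf{root}}$ contains all vertices. The \emph{home} of a vertex
$x$ is the lowest node $v$ with $x\in U_v$. By~(iii), adjacent vertices have
comparable homes. Give each node $v$ the bag that consists of $N(U_v)$ and the
vertices with home $v$. Each edge lies in the bag at the lower home of its
ends. If $x\in N(U_v)$, then $v$ lies below the home of $x$, and $x$ belongs to
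all bags in between. So this is a tree decomposition.

A vertex with home $v$ has position $v$ or belongs to $Z_{v'}$ for a child $v'$
of $v$. Since $N(U_v)\subseteq Z_v$, the bags have at most $k_0=c+(r+1)mn$
vertices.
\end{proof}

\begin{lemma}\label{global}
The graph $G$ has an optimal elimination forest in which each set $X_v$ has at
most $k_1=f(k_0)+2k_0$ ports.
\end{lemma}
\begin{proof}
Start with a forest from Lemma~\ref{optimal}. Apply Lemma~\ref{local} to the
separations $(U_v,Z_v,W_v)$ one after the other, visiting $T$ in post-order.
When $v$ is visited, each earlier node $v'$ is a descendant of $v$ or
incomparable with $v$. Thus $U_{v'}$ lies on one side of the separation, and
its number of ports does not increase. In the end, each $U_v$ has at most
$f(k_0)$ ports.

The set $X_v$ arises from $U_v$ by adding at most $k_0$ vertices. Adding a
vertex can create only two new ports, namely the vertex itself and its parent.
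\end{proof}

\subsection{Encoding the forest}\label{sec:encoding}
It remains to describe the forest by set parameters. We do this by a coloring,
as in~\cite{BP}. A \emph{$k$-code} consists of sets $E_1,\ldots,E_k$ of edges
of $T$, a color $\gamma(x)\le k$ for each vertex $x$ of $G$, and a color
$\gamma'(x)\le k$ for some of the vertices. It defines the following relation:
$p$ is a \emph{parent} of $x$ if $\gamma(p)=\gamma'(x)$ and the nodes $\pos(p)$
and $\pos(x)$ are connected by a possibly empty path of edges from
$E_{\gamma(p)}$. A $k$-code can be stored in set parameters, and this relation
is MSO-definable from them.

\begin{lemma}\label{code}
The forest of Lemma~\ref{global} is defined by a $k$-code for each
$k\ge c+(r+1)k_1$.
\end{lemma}
\begin{proof}
For a vertex $p$, let $T(p)$ be the smallest connected subgraph of $T$ that
contains the positions of $p$ and of its children. It contains the edge above a
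node $v$ if and only if $p$ is a port of $X_v$. Hence each node of $T$ belongs
to at most $c+(r+1)k_1$ of the subgraphs $T(p)$.

We color the vertices $p$ greedily, in order of increasing depth of the top
node of $T(p)$. An earlier subgraph that meets $T(p)$ contains this top node.
Therefore, $k$ colors suffice to make the subgraphs of each color disjoint. Let
$\gamma$ be this coloring, and let $E_j$ consist of the edges of the subgraphs
of color $j$. If $x$ has the parent $p$, put $\gamma'(x)=\gamma(p)$.

The component of $\pos(x)$ with respect to $E_{\gamma(p)}$ is then $T(p)$, and
$p$ is the only vertex of color $\gamma(p)$ whose position lies in $T(p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linking}]
The transduction $\lambda_k$ guesses a valid valuation for $\tau$, with output
$G$, and a $k$-code. It checks that the code defines an elimination forest $F$
of $G$ whose bags have at most $k$ vertices. The input tree provides an
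MSO-definable linear order on the vertices of $G$.

A term of $F$ has three nodes for each vertex $u$: the top node of $t(u)$, its
leaf, and the node to which $t(u)$ is attached. There is one further leaf.
Hence $\lambda_k$ can define these nodes and their sets of sources by copying.
It guesses the numbering of the sources of each node as a permutation of their
linear order, and this determines the symbols.

Finally, $\lambda_k$ checks that the term is linked. This is an MSO condition:
for each pair $u\sees v$, it asks for at most $k$ disjoint connected sets of
vertices that contain prescribed sources. This gives~(i).

For~(ii), take $k\ge\max\{k_0,\,c+(r+1)k_1\}$. The forest of
Lemma~\ref{global} is optimal, so its bags have at most $k_0$ vertices. It has
a $k$-code by Lemma~\ref{code} and a linked term by Lemma~\ref{termlinked}.
\end{proof}

\section{Safe schemes}\label{sec:safe}
To deduce Theorem~\ref{safe} from Theorem~\ref{main}, we combine two known
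results on cost automata.

An \emph{S-automaton} is a nondeterministic top-down automaton on finite trees
with finitely many counters. The counters start at zero and evolve separately
along each branch. The transitions prescribe actions on them: a counter can be
incremented, reset, or checked and then reset. An \emph{$n$-run} is an
accepting run in which every checked value exceeds $n$.

\begin{theorem}[Colcombet and L\"oding~\cite{CL}]\label{cl}
Given a cost sentence $\varphi$ on finite trees, one can construct an
S-automaton with the following property. For every tree language $L$, the
sentence $\varphi$ is unbounded on $L$ if and only if for each $n$, some tree
in $L$ has an $n$-run.
\end{theorem}

An \emph{alternating B-automaton} describes a parity game between Eve and Adam
on a possibly infinite tree. It has a finite control and counters that can be
incremented and reset, but not read. It \emph{accepts} the tree if for some
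$n$, Eve has a winning strategy that keeps all counter values at most $n$.

\begin{theorem}[Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP}]\label{bccp}
It is decidable whether a given alternating B-automaton accepts the tree
generated by a given safe scheme.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{safe}]
We show that the cost boundedness problem is decidable for safe schemes. Let
$L$ be the language of a safe scheme, and let $\mathcal{S}$ be the S-automaton
for $\varphi$ from Theorem~\ref{cl}. We describe the game of a B-automaton with
the same counters. Its control stores a state of $\mathcal{S}$ and a set of
\emph{watched} counters. Initially, Adam picks an initial state and all
counters are watched.

At a node $\mathsf{nd}$, Adam picks a child. At a node $\bot$, Eve wins. At any
other node, Adam picks a transition of $\mathcal{S}$, and he loses if there is
none. Unless the node is a leaf, Eve then picks a child. The corresponding
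actions are processed one at a time. Before each of them, Eve may stop watching
some counters.
\begin{itemize}
\item An increment is carried out if the counter is watched and is ignored
otherwise.
\item A check of a watched counter ends the play, and Eve wins.
\item A reset, or a check of an unwatched counter, resets the counter and makes
it watched.
\end{itemize}
If the actions at a leaf are completed, Adam wins. Eve wins all infinite plays.
Note that a watched counter always has the same value as in $\mathcal{S}$.

We claim that Eve can win with bound $n$ if and only if no tree in $L$ has an
$n$-run. If there is such a run, Adam follows it. The play is then finite, and
Eve can win only at a watched counter whose value exceeds $n$.

Suppose there is no such run. Let Eve stop watching a counter exactly when it
is about to exceed $n$. This keeps the bound, and a counter is then watched
precisely if its value in $\mathcal{S}$ is at most $n$. What remains is a
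reachability game for Adam, in which Eve only picks children. By K\H{o}nig's
lemma, a winning strategy for Adam would be a finite tree. It would describe a
member of $L$ together with an $n$-run. Hence Adam has no winning strategy, and
by determinacy, Eve has one.

Thus, the B-automaton accepts the tree of the scheme if and only if $\varphi$
is bounded on $L$. This is decidable by Theorem~\ref{bccp}.
\end{proof}

\end{document}
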